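# Exact convergence certificates and minimax-optimal synthesis of first-order algorithms over networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller, Scherer, Jakob and Iannelli showed that a linear first-order algorithm for a sum of convex functions converges over a network if and only if it is robustly stable and satisfies a regulator equation. Their test for robust stability is only sufficient, and their synthesis is nonconvex. For dimension-free algorithms over any linear network, we replace robust stability by a necessary and sufficient multiplier condition. For a broad class of delay networks and splitting patterns, we then show that one small linear matrix inequality (LMI) determines the optimal rate. If it is feasible, an explicit linear algorithm achieves the rate. If it is infeasible, no deterministic algorithm beats the rate. Several optimal rates follow in closed form.

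## 1. Introduction

We minimize $\sum_{i=1}^s f_i(\beta)$ over a real Hilbert space $\mathcal H$. Each $f_i$ lies in $\mathcal S_{m_i,L_i}$, the class of closed proper $m_i$-strongly convex, $L_i$-smooth functions, where $0\le m_i<L_i\le\infty$. We assume that $M=\sum_i m_i>0$ and that at most one $L_i$ is infinite. With two nonsmooth terms no dimension-free linear rate exists, as shown after the proof of Corollary 4.

### Known results

The main theorem of [1, §4] says that a well-posed linear algorithm converges on this class if and only if two conditions hold: *robust stability*, meaning convergence on all instances with solution zero, and a linear *regulator equation*. Convergent controllers therefore contain an internal model [1, §5]. Robust stability is checked by a sufficient LMI. Controllers are designed by local search or alternation, with no guarantee of success or optimality. Finding a convex joint search over multipliers and controllers is left open.

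Sharper results are known in special cases.

* **Analysis with one gradient oracle.** O'Shea–Zames–Falb multipliers give an exact stability test when the dimension is unrestricted [2], but not for scalar nonlinearities [3]. Exact rates were characterized for Nesterov's method [4] and then for all stationary linear methods [5].
* **Optimal rates.** For one gradient oracle the optimal rate is $1-\sqrt{m/L}$ [6, 7]. This remains true with one additional proximal term [8].
* **Delays.** For one oracle, synthesis is convex [9, 10]. With delay $h$, the optimal rate is $1-\Theta(\sqrt{m/L}/h)$ [11, 12].
* **Several oracles.** The parameters of shifted Peaceman–Rachford splitting were optimized in [13]. For finite sums, the order of the complexity is known [14].

### What is new

1. **Theorem 1** turns the convergence theorem of [1] into an exact LMI criterion at every rate. It also shows that mere convergence forces uniform linear convergence. It extends the single-oracle exactness of [2, 4, 5] to several gradient and proximal oracles.
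2. **Theorem 2**, our main result, determines which rates can be achieved for the schedules specified below. It solves the convex joint synthesis problem for them. It also proves that an internal model with static gains and one-tap filters is optimal among *all* deterministic algorithms.
3. **Corollaries 3–5** give exact minimax rates for unequal delays, for two proximal oracles, and for cyclic incremental gradients with many terms.

Theorem 1 concerns algorithms with Kronecker structure and triangular feedthrough, which are the algorithms synthesized in [1]. Theorem 2 does not cover general channel dynamics or randomized algorithms.

## 2. Setting and results

Real matrices and quadratic forms act on tuples of vectors of $\mathcal H$ by tensoring with the identity. Constants never depend on $\mathcal H$ or on the instance.

### Normal form

Put $\ell_i=L_i-m_i$, $\sigma_i=1/\ell_i$, and
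$$W=\operatorname{diag}(\sigma_1,\dots,\sigma_s)+\tfrac1M\mathbf 1\mathbf 1^{\top}.$$
At most one $\sigma_i$ vanishes, so $W\succ0$.

By the duality of smoothness and strong convexity, $f_i\in\mathcal S_{m_i,L_i}$ exactly when
$$(f_i-\tfrac{m_i}2\|\cdot\|^2)^*=g_i^*+\tfrac{\sigma_i}2\|\cdot\|^2$$
for some closed proper convex $g_i$. Then
$$w\in\partial f_i(z)\iff q\in\partial g_i(p),\qquad q=w-m_iz,\quad p=z-\sigma_iq .$$
The optimality conditions $w_i^\star\in\partial f_i(\beta^\star)$ and $\sum_iw_i^\star=0$ become
$$q_i^\star\in\partial g_i(p_i^\star),\qquad p^\star=-Wq^\star,\qquad \beta^\star=-\tfrac1M\textstyle\sum_iq_i^\star. \tag{1}$$
They have a unique solution, since $W\succ0$.

To *center* an instance, replace $g_i$ by $g_i(p_i^\star+\cdot)-g_i(p_i^\star)-\langle q_i^\star,\cdot\rangle$. Afterwards $g_i$ and $g_i^*$ are nonnegative and vanish at $0$.

For $\tau>0$, the *query* $(v,\tau)$ returns the unique pair $(p,q)$ with $q\in\partial g_i(p)$ and $p+\tau q=v$. This pair is Lipschitz in $v$, uniformly in $g_i$. A gradient evaluation at $v$ is the case $\tau=\sigma_i$. A proximal step of size $\gamma$ is the case $\tau=\sigma_i+\gamma/(1+\gamma m_i)$, after rescaling its argument.

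### Exact analysis

In [1], a network and a controller combine to form
$$x_{k+1}=\mathcal Ax_k+\mathcal Bw_k,\qquad z_k=\mathcal Cx_k+\mathcal Dw_k,\qquad w^i_k\in\partial f_i(z^i_k).$$
We impose the well-posedness condition of [1, §3]: $\mathcal D$ is lower triangular and $\tau_i:=\sigma_i-\mathcal D_{ii}/(1-m_i\mathcal D_{ii})>0$. In normal form the algorithm reads
$$x_{k+1}=Ax_k+Bq_k,\qquad -p_k=Cx_k+Dq_k,\qquad q_k^i\in\partial g_i(p_k^i). \tag{2}$$
Here $D$ is lower triangular with diagonal $(\tau_i)$, so trajectories exist and are unique.

Let $H(\zeta)=C(\zeta I-A)^{-1}B+D$. The regulator equation of [1] asks for an equilibrium with $p=-Wq$ for every constant $q$. When $I-A$ is invertible, it says $H(1)=W$.

Following [15], a *$\rho$-multiplier* is a Laurent polynomial $\lambda_0-\sum_{0<|j|\le N}\lambda_j\omega^j$ with
$$\lambda_j\ge0,\qquad \sum_{j\ne0}\lambda_j\rho^{j}\le\lambda_0,\qquad \sum_{j\ne0}\lambda_j\rho^{-j}\le\lambda_0 .$$

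**Theorem 1.** *For $0<\rho\le1$, the following are equivalent.*

*(a) For every instance on $\ell^2$, system (2) has an equilibrium $(x^\star,p^\star,q^\star)$ solving (1), and every trajectory satisfies $\|x_k-x^\star\|=o(\rho^k)$.*

*(b) There are $\rho'<\rho$ and $K$ such that, for every instance on every $\mathcal H$, such an equilibrium exists and*
$$\|(x_k,p_k,q_k)-(x^\star,p^\star,q^\star)\|\le K\rho'^{\,k}\|x_0-x^\star\|.$$

*(c) The spectral radius of $A$ is less than $\rho$, $H(1)=W$, and some diagonal matrix $\Lambda$ of $\rho$-multipliers satisfies*
$$\operatorname{Re}\,v^*\Lambda(\omega)H(\rho\omega)v>0\qquad(|\omega|=1,\ 0\ne v\in\mathbb C^s). \tag{3}$$

For $\rho=1$, (a) is the convergence notion of [1], tested on $\ell^2$. For each $N$, (3) is an LMI by the Kalman–Yakubovich–Popov lemma.

### Exact synthesis

Divide each iteration into $n$ ticks. A *schedule* gives oracle $i$ an offset $o_i\in\{0,\dots,n-1\}$ and an integer latency $d_i\ge1$. Its query number $k\ge0$ is sent at tick $o_i+kn$ and answered $d_i$ ticks later. At each tick, answers are read before queries are sent.

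A *gradient oracle* has $\sigma_i>0$ and admits only $\tau=\sigma_i$. A *resolvent oracle* admits every $\tau>0$.

Call the schedule **regular** if, for each $i$, either $d_i\le n$ or $n$ divides $d_i$. The following settings of [1] are regular.

| Setting | $n$ | $o_i$ | $d_i$ |
|---|---|---|---|
| Sequential splitting | $s$ | $i-1$ | $1$ |
| Parallel splitting | $1$ | $0$ | $1$ |
| Round-trip delays $h_i\ge1$, unrestricted controller | $1$ | $0$ | $h_i$ |
| Arbitrary delays, lower-triangular controller feedthrough | $s$ | $i-1$ | $sh_i$, or $1$ if undelayed |

A *deterministic algorithm* chooses its queries, and an output $\hat\beta_k$ at tick $kn$, as arbitrary functions of the answers received. Its best possible error is
$$\mathcal E_k=\inf_{\text{algorithms}}\ \sup\{\|\hat\beta_k-\beta^\star\|:\text{instances on }\ell^2\text{ with }\|q^\star\|\le1\}.$$

Fix $0<\rho<1$, and put $h_i=\lceil d_i/n\rceil$ and $\theta_i=1-\rho^{2h_i}$. Let $I_i=[\theta_i\sigma_i,\sigma_i/\theta_i]$ for a gradient oracle and $I_i=(0,\infty)$ for a resolvent oracle. At tick $t$, the last query sent to oracle $i$ and the last one answered have indices
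$$S_i(t)=\Big\lfloor\frac{t-o_i}n\Big\rfloor,\qquad R_i(t)=\Big\lfloor\frac{t-o_i-d_i}n\Big\rfloor.$$
For $c_i>0$, $\eta_i\in I_i$ and $\xi\in\mathbb R^s$, define
$$u_i(\xi)=-(W\xi)_i-\eta_i\xi_i,\qquad v_i(\xi)=-(W\xi)_i+\eta_i\xi_i,$$
$$Q_t(\xi)=\sum_ic_i\Big[\rho^{-2R_i(t)}u_i(\xi)^2-\rho^{-2S_i(t)}v_i(\xi)^2\Big]. \tag{4}$$
Note that $Q_{t+n}=\rho^{-2}Q_t$. Our criterion is

> **$(\mathrm C_\rho)$** There are $c_i>0$ and $\eta_i\in I_i$ such that $Q_0,\dots,Q_{n-1}$ are positive definite.

This is an LMI in $3s$ scalar variables. Indeed, $Q_t$ is linear in $(c_i,c_i',c_i'')=(c_i,c_i\eta_i,c_i\eta_i^2)$. It is nonincreasing in $c_i''$, because $R_i\le S_i$. So we may equivalently impose the convex conic constraints $c_i>0$, $c_i'\in c_iI_i$ and $c_ic_i''\ge c_i'^2$.

**Theorem 2.**

*(a) For any schedule, if $(\mathrm C_\rho)$ holds, the linear algorithm of Section 4 converges at rate $\rho$ from every initial state, uniformly over all instances. Its coefficients are the same in every iteration. In particular, $\mathcal E_k\le K\rho^k$.*

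*(b) For a regular schedule, if $(\mathrm C_\rho)$ fails, there is $c>0$ with $\mathcal E_k\ge c\rho^k$ for all $k$.*

*Hence, for every regular schedule,*
$$\lim_{k\to\infty}\mathcal E_k^{1/k}=\rho_*:=\inf\{\rho:(\mathrm C_\rho)\text{ holds}\}<1,$$
*and $(\mathrm C_\rho)$ holds for all $\rho\in(\rho_*,1)$.*

**Corollary 3 (unequal delays).** *Let the gradients of $f_1,\dots,f_s$ have round-trip delays $h_i\ge1$. Allow an additional term $f_0\in\mathcal S_{m_0,\infty}$ with one undelayed proximal step per iteration, and include $m_0$ in $M$. The minimax rate is the unique root in $(0,1)$ of*
$$\sum_{i=1}^s(L_i-m_i)\,\frac{(1-\rho^{h_i})^2}{\rho^{h_i}(2-\rho^{h_i})}=M. \tag{5}$$

The case $s=h_1=1$ gives the rate of [6–8]. As $M\to0$, (5) gives $1-\rho_*\sim(M/\sum_ih_i^2\ell_i)^{1/2}$. Waiting for the slowest oracle would replace every $h_i$ by $\max_jh_j$. Gains of this kind, up to constants, are familiar from gradient sliding [16].

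**Corollary 4 (two resolvents).** *For two resolvent oracles called sequentially,*
$$\rho_*=\frac{1-\sqrt{1-\chi}}{1+\sqrt{1-\chi}},\qquad \chi=\frac1{(1+M\sigma_1)(1+M\sigma_2)}.$$

This is the shifted Peaceman–Rachford rate of [13]. The new statement is that no deterministic method improves it.

**Corollary 5 (incremental gradients).** *For $s$ gradient oracles in $\mathcal S_{m,L}$ called cyclically, the minimax rate per pass tends to $e^{-\delta}$ as $s\to\infty$, where $\delta>0$ solves*
$$\frac{\sinh\delta}{\delta}=\frac{L+m}{L-m}.$$

As $m/L\to0$, this gives $\delta\sim\sqrt{12\,m/L}$. The best full-gradient method has exponent asymptotic to $\sqrt{m/L}$.

## 3. Proof of Theorem 1

Clearly (b) implies (a). For the other implications, let $\mathcal K_N$ be the cone of sequences $(b_j)_{|j|\le N}$ satisfying
$$b_0=\gamma+\gamma',\qquad b_j\le\rho^j\gamma+\rho^{-j}\gamma'\qquad\text{for some }\gamma,\gamma'\ge0. \tag{6}$$
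It is generated by $(\rho^j)_j$, $(\rho^{-j})_j$, and the negative unit vectors with $j\ne0$. Thus it is closed, and the functional $\lambda_0b_0-\sum_{j\ne0}\lambda_jb_j$ is nonnegative on it exactly when $\lambda$ is a $\rho$-multiplier. We write $\bar q_k=\rho^{-k}q_k$, and likewise for other signals.

### (c) implies (b)

We use a homotopy, as in [17]. After increasing each $\lambda_0$ slightly, (c) also holds for some $\rho'<\rho$. It therefore suffices to prove the bound with $\rho$ in place of $\rho'$.

Since $H(1)=W$, the point $x^\star=(I-A)^{-1}Bq^\star$ is an equilibrium. Center the instance there.

Suppose $q_k^i\in\partial g_i(p_k^i)$ for all $k$ and $i$, and $\bar p,\bar q$ are square summable. Extend the signals by zero to $k<0$. By the Fenchel–Young inequality, $b_j=\sum_k\langle\bar q^i_k,\bar p^i_{k+j}\rangle$ satisfies (6) with
$$\gamma=\sum_k\rho^{-2k}g_i(p_k^i),\qquad \gamma'=\sum_k\rho^{-2k}g_i^*(q_k^i).$$
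Hence $\langle\bar q,\Lambda\bar p\rangle\ge0$, where $\omega$ acts as the forward shift.

Let $\bar H$ be the bounded causal operator with symbol $H(\rho\omega)$. For $\mu\ge0$ and square-summable $e$, consider
$$\bar p=e-(\bar H+\mu)\bar q,\qquad q^i_k\in\partial g_i(p^i_k).$$
By triangularity this has a unique solution, which depends causally on $e$. Call $\mu$ *good* if $\bar q$ is square summable for every $e$.

Every $\rho$-multiplier has nonnegative real part on the unit circle, since $\rho^j+\rho^{-j}\ge2$. By (3), there is therefore $\varepsilon>0$ such that, for all good $\mu$,
$$\varepsilon\|\bar q\|^2\le\langle\bar q,\Lambda(\bar H+\mu)\bar q\rangle\le\langle\bar q,\Lambda e\rangle .$$
Thus $\|\bar q\|\le\Gamma\|e\|$, with $\Gamma$ independent of $\mu$.

Write $\|\cdot\|_T$ for the norm truncated at time $T$. Since $\langle p_k,q_k\rangle\ge0$, we have $(\mu-\|\bar H\|)\|\bar q\|_T\le\|e\|$. So large $\mu$ are good.

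Now let $\mu$ be good, and let $\mu'\ge0$ satisfy $|\mu-\mu'|\le1/(2\Gamma)$. Up to time $T$, the solution for $(\mu',e)$ equals the solution for $(\mu,\ e+(\mu-\mu')\bar q\,1_{[0,T]})$. Hence
$$\|\bar q\|_T\le\Gamma\|e\|+\tfrac12\|\bar q\|_T,$$
and $\mu'$ is good. It follows that $0$ is good.

Taking $e_k=-\rho^{-k}CA^kx_0$ gives $\|\bar q\|=O(\|x_0\|)$. Since $A/\rho$ is stable, $\bar x$ and $\bar p$ obey the same bound.

### (a) implies (c)

Taking all $g_i=0$ gives $x_{k+1}=Ax_k$, so the spectral radius of $A$ is less than $\rho$. Taking arbitrary linear $g_i$ gives $H(1)=W$.

Suppose no $\Lambda$ satisfies (3). We build a slow trajectory from spirals, following the idea of [2, 4, 5]. For $|\omega|=1$ and a unit vector $v\in\mathbb C^s$, the signals
$$q_k=(\rho\omega)^kv,\qquad x_k=(\rho\omega I-A)^{-1}Bq_k,\qquad p_k=-H(\rho\omega)q_k\qquad(k\in\mathbb Z)$$
solve the linear equations in (2) over $\mathcal H=\mathbb C\cong\mathbb R^2$.

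Fix $N$, and consider the arrays $(\langle\bar q_0^i,\bar p_j^i\rangle)_{i,\,|j|\le N}$ of these spirals. Their convex hull is compact. It meets $\mathcal K_N^s$, since strict separation would otherwise give a $\Lambda$ satisfying (3).

Write a point of the intersection as a convex combination. Take the orthogonal sum of the corresponding spirals, scaled by the square roots of the weights. This solution of the linear equations has three properties:

* $\|q_0\|=1$;
* the Gram matrix of the components of $(\bar x_k,\bar p_k,\bar q_k)_k$ is shift invariant, with entries bounded independently of $N$;
* (6) holds for each $i$ and $|j|\le N$.

Pass to a subsequence in $N$ along which all Gram entries and all $\gamma_i,\gamma_i'$ converge. The limit is the Gram matrix of a family of vectors in $\ell^2$. The linear equations persist, because each says that a squared norm vanishes. Moreover,
$$\langle q_k^i,p_l^i\rangle\le\rho^{2l}\gamma_i+\rho^{2k}\gamma_i',\qquad\text{with equality if }k=l.$$
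Therefore the function
$$g_i(p)=\max\Big\{0,\ \sup_{k\ge0}\big(\langle q_k^i,p\rangle-\rho^{2k}\gamma_i'\big)\Big\}$$
satisfies $0\in\partial g_i(0)$ and $q_l^i\in\partial g_i(p_l^i)$ for $l\ge0$.

For this instance, both the zero sequence and $(x_k)$ are trajectories. Since $q_0\ne0$, uniqueness gives $x_0\ne0$. But $\|x_k\|=\rho^k\|x_0\|$, which contradicts (a). ∎

## 4. The algorithm: proof of Theorem 2(a)

The construction combines scattering variables [18], a lagged form of the weighted off-by-one inequality [19], and recursive indefinite least squares [20].

### Filters

Fix an oracle and drop its index. We turn a requested value $v_k$ into a pair $(\hat p_k,\hat q_k)$ with $\hat p_k+\eta\hat q_k=v_k$.

For a resolvent oracle, use the answer to the query $(v_k,\eta)$. For a gradient oracle, $\eta\in I$ means that one row of the following table applies with $0\le\alpha\le\rho^{2h}$. Here $(p_k,q_k)$ denotes the actual answer.

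| $\eta$ | Gradient evaluated at | $\hat p_k$ | $\hat q_k$ |
|---|---|---|---|
| $\sigma/(1-\alpha)$ | $(1-\alpha)v_k+\alpha p_{k-h}$ | $\dfrac{p_k-\alpha p_{k-h}}{1-\alpha}$ | $q_k$ |
| $(1-\alpha)\sigma$ | $v_k+\alpha\sigma q_{k-h}$ | $p_k$ | $\dfrac{q_k-\alpha q_{k-h}}{1-\alpha}$ |

Answer $k-h$ is available when query $k$ is sent, because $d\le hn$.

### Update

Let $\kappa_{ik}=c_i(1-\rho^2)\rho^{-2k}$. Let $\mathcal R_t$ and $\mathcal S_t$ be the sets of pairs $(i,k)$ received and sent at tick $t$. The algorithm keeps an estimate $\xi_t\in\mathcal H^s$ of $q^\star$. At tick $t$ it does the following.

1. For each $(i,k)\in\mathcal R_t$, form $u_{ik}=\hat p_{ik}-\eta_i\hat q_{ik}$.
2. Let $\xi_t$ minimize
$$J_t(\xi)=Q_{t-1}(\xi-\xi_{t-1})+\sum_{\mathcal R_t}\kappa_{ik}\|u_{ik}-u_i(\xi)\|^2.$$
3. For each $(i,k)\in\mathcal S_t$, request $v_{ik}=v_i(\xi_t)$.

The output is $-\frac1M\sum_i(\xi_t)_i$.

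Step 2 adds to $\xi_{t-1}$ a linear function of the residuals $u_{ik}-u_i(\xi_{t-1})$. All weights scale by $\rho^{-2}$ from one iteration to the next, so the gains depend only on $t\bmod n$. The $s$ integrators $\xi$ play the role of the full-order internal model of [1].

To write a resolvent query in the notation of [1], one needs $m_i(\eta_i-\sigma_i)\ne1$. A small perturbation of $\eta_i$ ensures this and preserves $(\mathrm C_\rho)$.

### Convergence

The initial state consists of $\xi_{-1}$ and finitely many stored or in-flight answers with negative index. These may be arbitrary. At the equilibrium, $\xi=q^\star$ and all answers equal $(p_i^\star,q_i^\star)$. Let $\epsilon$ be the initial distance from it. By Lipschitz continuity, all deviations over a fixed number of ticks are $O(\epsilon)$.

We first claim that, for each oracle and uniformly in $T$,
$$\sum_{k=h}^{T}\rho^{-2k}\langle\hat p_k-p^\star,\hat q_k-q^\star\rangle\ge-O(\epsilon^2). \tag{7}$$
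For a resolvent oracle this follows from monotonicity. For the first row of the table, center the instance. Fenchel–Young gives
$$\langle q_k,p_k-\alpha p_{k-h}\rangle\ge g(p_k)-\alpha g(p_{k-h})+(1-\alpha)g^*(q_k).$$
Since $g,g^*\ge0$ and $\alpha\le\rho^{2h}$, the weighted sum of these terms is at least $-\sum_{k=0}^{h-1}\rho^{-2k}g(p_k)$. For these $k$ we have $g(p_k)\le\langle p_k,q_k\rangle=O(\epsilon^2)$. The second row is the same with $(p,g)$ and $(q,g^*)$ exchanged. This proves (7).

By (4), the quadratic part of $J_t$ is
$$Q_{t-1}+\sum_{\mathcal R_t}\kappa_{ik}u_i^2=Q_t+\sum_{\mathcal S_t}\kappa_{ik}v_i^2 .$$
Put $u_i^\star=u_i(q^\star)$ and $v_i^\star=v_i(q^\star)$. Expanding $J_t(q^\star)$ about the minimizer $\xi_t$ gives
$$J_t(\xi_t)+Q_t(\xi_t-q^\star)+\sum_{\mathcal S_t}\kappa_{ik}\|v_{ik}-v_i^\star\|^2=Q_{t-1}(\xi_{t-1}-q^\star)+\sum_{\mathcal R_t}\kappa_{ik}\|u_{ik}-u_i^\star\|^2 .$$
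Sum this over $0\le t\le T$, and discard from the left the nonnegative terms of unanswered queries. Terms with $k<h_i$ contribute $O(\epsilon^2)$. For the others, use (7) and the identity
$$\|v_{ik}-v_i^\star\|^2-\|u_{ik}-u_i^\star\|^2=4\eta_i\langle\hat p_{ik}-p_i^\star,\hat q_{ik}-q_i^\star\rangle .$$
We obtain
$$Q_T(\xi_T-q^\star)+\sum_{t\le T}J_t(\xi_t)\le O(\epsilon^2).$$

By $(\mathrm C_\rho)$, each $J_t$ is nonnegative and $Q_T\succeq c\rho^{-2T/n}I$ for some $c>0$. So $\xi_T-q^\star=O(\rho^{T/n}\epsilon)$, and hence $v_{ik}-v_i^\star=O(\rho^k\epsilon)$. The bound on $J_t(\xi_t)$ then gives $u_{ik}-u_i^\star=O(\rho^k\epsilon)$.

Thus $(\hat p,\hat q)$ converges at rate $\rho$. So does $(p,q)$, because $\alpha<\rho^h$. ∎

## 5. The lower bound: proof of Theorem 2(b)

We turn a certificate of infeasibility into functions that reveal new directions slowly. Such *zero-chain* functions were used for one oracle in [7].

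Let $\mathcal H_0=\bigoplus_{t\ge0}E_t$ with $E_t=\mathbb R^s$, and write $x[t]$ for the blocks of $x$. Let $\Pi_t$ be the projection onto $V_t=E_0\oplus\dots\oplus E_{t-1}$, and let $\Pi_t^\perp=I-\Pi_t$. Call $x$ *self-similar* if $x[t+n]=\rho\,x[t]$ for all $t$. For a given oracle, write $t_k=o+kn$ and $t_k'=t_k+d$.

### Step 1: duality

As the LMI variables range over their cone, the tuples $(Q_0,\dots,Q_{n-1})$ form a convex cone. If $(\mathrm C_\rho)$ fails, it misses the open cone of positive definite tuples. Separation gives $X_t\succeq0$, not all zero, such that $\sum_{t<n}\operatorname{tr}(X_tQ_t)\le0$ for all $c_i>0$ and $\eta_i\in I_i$.

Write $X_t$ as the Gram matrix of vectors $q_1^\star[t],\dots,q_s^\star[t]\in E_t$, and extend these self-similarly. Define $p^\star$ and $\beta^\star$ by the formulas in (1). Letting $c_j\to0$ for $j\ne i$ gives, for every $\eta\in I_i$,
$$\sum_{t<n}\rho^{-2R_i(t)}\|(p_i^\star-\eta q_i^\star)[t]\|^2\le\sum_{t<n}\rho^{-2S_i(t)}\|(p_i^\star+\eta q_i^\star)[t]\|^2 .$$
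Both summands are $n$-periodic in $t$. We may therefore sum the left side over $[t_k',t_k'+n)$ and the right side over $[t_k,t_k+n)$. Self-similarity then gives
$$\|\Pi^\perp_{t_k'}(p_i^\star-\eta q_i^\star)\|\le\|\Pi^\perp_{t_k}(p_i^\star+\eta q_i^\star)\|\qquad(k\ge0,\ \eta\in I_i). \tag{8}$$

We also have $\beta^\star\ne0$. Otherwise $p_i^\star=-\sigma_iq_i^\star$, and (8) with $\eta=\sigma_i$ forces $q_i^\star=0$ whenever $\sigma_i>0$. At most one index remains, and $\sum_iq_i^\star=0$. So $q^\star=0$, a contradiction.

### Step 2: the functions

**Lemma 6.** *Fix an oracle with $d\le n$ or $n\mid d$. Let $p,q$ be self-similar vectors satisfying (8). There is a closed proper convex $g$ with $q\in\partial g(p)$ such that, for every $k$, each admissible query with $v\in V_{t_k}$ has its answer in $V_{t_k'}$.*

*Proof.* Put $\Delta_k=\Pi_{t_k'}-\Pi_{t_k}$. Expanding (8) gives
$$4\eta\langle p,\Pi^\perp_{t_k'}q\rangle+\|\Delta_k(p+\eta q)\|^2\ge0\qquad(\eta\in I). \tag{9}$$
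Let $G_k=[t_k,t_k+\min(d,n))$. For a self-similar vector $y$, define
$$e_k=\Pi_{t_k}q+\Delta_ky\in V_{t_k'},\qquad A_k=\sum_{t\in G_k}\langle y[t],(y-q)[t]\rangle=\rho^{2k}A_0.$$
By regularity, $[t_k,t_k')$ is the disjoint union of $G_k,\dots,G_{k+h-1}$. Hence
$$\theta A_k=(1-\rho^2)\langle y,\Delta_k(y-q)\rangle. \tag{10}$$

Next,
$$e_{l+1}-e_l=(\Pi_{t_{l+1}}-\Pi_{t_l})(q-y)+(\Pi_{t'_{l+1}}-\Pi_{t'_l})y .$$
For $j\le l$, the second term is orthogonal to $e_j$. Again by regularity, $[t_j,t_j')\cap[t_l,t_{l+1})$ is either empty or $G_l$. Therefore
$$e_{l+1}-e_l\perp V_{t_l},\qquad \langle e_j,e_{l+1}-e_l\rangle\in\{0,-A_l\}\quad(j\le l). \tag{11}$$

*A sufficient condition.* Suppose $y$ and numbers $\psi_k=\rho^{2k}\psi_0$ satisfy
$$\psi_k\le\langle p,q-e_k\rangle,\qquad \psi_k-\psi_{k+1}\ge\max(0,\tau A_k)\ \text{ for all admissible }\tau. \tag{12}$$
Define
$$g(x)=\sup_{k\ge0}\big(\langle e_k,x\rangle+\psi_k\big).$$
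Since $e_k\to q$ and $\psi_k\to0$, we have $g(x)\ge\langle q,x\rangle$. By (12), equality holds at $x=p$. Thus $q\in\partial g(p)$.

Let $v\in V_{t_k}$ and let $\tau$ be admissible. Let $g^{(k)}$ be the maximum of the pieces $0,\dots,k$, and let $(p',q')$ be its answer to $(v,\tau)$. Then $q'$ is a convex combination of $e_0,\dots,e_k$, and $p'=v-\tau q'$. Both lie in $V_{t_k'}$. For $l\ge k$, (11) and (12) give
$$\langle e_{l+1}-e_l,p'\rangle+\psi_{l+1}-\psi_l\le\max(0,\tau A_l)-(\psi_l-\psi_{l+1})\le0 .$$
So $g(p')=g^{(k)}(p')$. As $g\ge g^{(k)}$, it follows that $q'\in\partial g(p')$. Hence $(p',q')$ is also the answer for $g$, as required.

*Choice of $y$ and $\psi$.* For $\eta\in I$, consider
$$y=\tfrac12(q-p/\eta),\qquad \psi_k=\eta\langle y,\Delta_k(y-q)\rangle=\frac{\|\Delta_kp\|^2}{4\eta}-\frac{\eta\|\Delta_kq\|^2}{4}.$$
Here $q-e_k=\Pi^\perp_{t_k'}q+\frac12\Delta_k(q+p/\eta)$. So $\langle p,q-e_k\rangle-\psi_k$ equals the left side of (9) divided by $4\eta$, and the first half of (12) holds. By (10),
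$$\psi_k-\psi_{k+1}=\eta\theta A_k .$$
Put $a=\|\Delta_0p\|$ and $b=\|\Delta_0q\|$. The following cases are exhaustive.

1. *$a=\eta b$ for some $\eta\in I$.* With this $\eta$ we have $\psi_k=A_k=0$, so (12) holds.

2. *A resolvent oracle, with exactly one of $a,b$ zero.* Divide (9) by $\eta$ and let $\eta\to0$ or $\eta\to\infty$. This gives $\langle p,\Pi^\perp_{t_k'}q\rangle\ge0$. Then (12) holds with the alternative choice $y=q$, $\psi_k=0$.

3. *A gradient oracle, with $a>\sigma b/\theta$.* Take $\eta=\sigma/\theta$. Then $\psi_k>0$ and $\psi_k-\psi_{k+1}=\sigma A_k$, so (12) holds.

4. *A gradient oracle, with $a<\theta\sigma b$.* The interval $I$ is invariant under $\eta\mapsto\sigma^2/\eta$. Hence $(\tilde p,\tilde q)=(\sigma q,p/\sigma)$ satisfies (8), and it falls under case 3. Let $\tilde g$ be the resulting function, and set $g(x)=\tilde g^*(x/\sigma)$. Then $q'\in\partial g(p')$ if and only if $p'/\sigma\in\partial\tilde g(\sigma q')$. This correspondence preserves the query point $p'+\sigma q'$ and every subspace $V_t$. So $g$ has both required properties. ∎

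### Step 3: arbitrary algorithms

Apply Lemma 6 to each oracle. By (1), the resulting instance has solution $(\beta^\star,q^\star)$. For any linear isometry $U:\mathcal H_0\to\ell^2$, the instance $(g_i\circ U^*)_i$ has solution $(U\beta^\star,Uq^\star)$. Its answer to $(v,\tau)$ is $(v-\tau Uq',Uq')$, where $q'$ comes from the answer of $g_i$ to $(U^*v,\tau)$.

Fix an algorithm and a horizon $T=kn$. We choose $U$ by the resisting-oracle argument [21]. At the start of each tick $t=1,\dots,T$, define $U$ on $E_{t-1}$ with image orthogonal to all earlier query vectors and earlier images. After the output $\hat\beta_k$ is produced, define $U$ on $V_T^\perp$ with image orthogonal to all queries, all earlier images, and $\hat\beta_k$.

A query sent at tick $t$ then has $U^*v\in V_t$. By Lemma 6, its answer depends only on the restriction of $U$ to $V_{t+d_i}$, which is fixed by the time the answer is due. So the construction is consistent.

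Finally, $U^*\hat\beta_k\in V_T$, and hence
$$\|\hat\beta_k-U\beta^\star\|\ge\|\Pi_T^\perp\beta^\star\|=\rho^k\|\beta^\star\|.$$
Scaling the $X_t$ so that $\|q^\star\|=1$ proves (b).

The same bound holds in $\mathbb R^c$ once $c$ exceeds a constant multiple of $k+1$. In Lemma 6, keep only the pieces $0,\dots,k$ and the limiting piece $\langle q,\cdot\rangle$. Then work in the span of the $q_i^\star$ and the first $O(k+1)$ blocks.

For the final assertions of Theorem 2, take $\eta_i=\sigma_i$ for gradient oracles, $\eta_i=1$ otherwise, and $c_i=1/(4\eta_i)$. As $\rho\to1$, $Q_t(\xi)\to\xi^\top W\xi$, so $\rho_*<1$. If $(\mathrm C_\rho)$ held at one rate and failed at a larger one, (a) and (b) would contradict each other. The formula for the limit follows. ∎

## 6. Closed forms

Write $b=\frac1M\sum_i\xi_i$ and $a_i=(W\xi)_i=\sigma_i\xi_i+b$. Then $u_i^2-v_i^2=4\eta_ia_i\xi_i$. For positive weights $\mu$, put $B_\mu(\xi)=\sum_i\mu_ia_i\xi_i$.

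### Proof of Corollary 3

Let $r_i=\rho^{h_i}$, and let $U_i$ be the $i$-th summand in (5). It decreases from $\infty$ to $0$ as $\rho$ runs over $(0,1)$. For $i\ge1$ we have $r_i^2u_i^2-v_i^2=X_iY_i$, where
$$X_i=(1+r_i)\eta_i\xi_i-(1-r_i)a_i,\qquad Y_i=(1+r_i)a_i-(1-r_i)\eta_i\xi_i .$$

*Lower bound.* Suppose $\sum_iU_i\ge M$. Take $f_0=\frac{m_0}2\|\cdot\|^2$ and absorb it into $f_1$. This leaves the regular schedule $n=1$, $d_i=h_i$, for which $Q_0=\sum_ic_iX_iY_i$.

Choose $\xi_i\in[0,U_i]$ with $\sum_i\xi_i=M$, so that $b=1$. The inequality $\xi_i\le U_i$ is equivalent to $\sigma_i\xi_i\le(1-r_i)^2a_i$. Since $\eta_i\le\sigma_i/(1-r_i^2)$, it implies $X_i\le0\le Y_i$. Thus $Q_0(\xi)\le0$ for all parameters, and Theorem 2(b) applies.

*Upper bound.* Suppose $\delta=M-\sum_iU_i>0$. Take $n=2$. Give the gradients $o_i=0$ and $d_i=2h_i-1$, and give $f_0$ the values $o_0=d_0=1$. Each iteration then reads the delayed gradients, calls the resolvent, and sends new gradient queries.

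For $i\ge1$, put $\eta_i=\sigma_i/(1-r_i^2)$ and $x_i=\xi_i-U_ib$. Then
$$X_i=\frac{1-r_i}{U_i}\,x_i=:\alpha_ix_i,\qquad Y_i=(1+r_i)b+\frac{\sigma_ir_i(2+r_i)}{1+r_i}\,\xi_i=:\alpha_i'b+\alpha_i''x_i,$$
with $\alpha_i,\alpha_i',\alpha_i''>0$. Choose
$$c_i=\frac1{\alpha_i\alpha_i'},\qquad \pi_i=\frac{\alpha_i'}{\alpha_i+\alpha_i''},\qquad \frac1{\eta_0}=\delta+\sum_{i\ge1}\pi_i,\qquad c_0=\frac1{4\eta_0\rho^2}.$$
Since $\xi_0+\sum_{i\ge1}x_i=\delta b$, we get
$$Q_0=b\xi_0+\sum_{i\ge1}c_iX_iY_i=\delta b^2+\sum_{i\ge1}\frac{\alpha_i''}{\alpha_i'}x_i^2\succ0 .$$

Next, $X_i+Y_i=-2r_iu_i$ and $\sum_{i\ge1}(\pi_ib+x_i)=-v_0/\eta_0$. By Cauchy–Schwarz,
$$\sum_{i\ge1}c_ir_i^2u_i^2\ge\sum_{i\ge1}\frac{(\pi_ib+x_i)^2}{4\pi_i}\ge\frac{v_0^2}{4\eta_0^2\sum_i\pi_i}\ge\frac{v_0^2}{4\eta_0}.$$
Hence
$$Q_1-Q_0=(\rho^{-2}-1)\Big[\sum_{i\ge1}c_ir_i^2u_i^2-\frac{v_0^2}{4\eta_0}\Big]\succeq0,$$
and Theorem 2(a) applies.

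Finally, $\pi_ib+x_i$ is proportional to $b+(\sigma_i+\eta_i)\xi_i$, so $\pi_i>U_i$. Thus $1/\eta_0>M\ge m_0$, and the resolvent query is an ordinary proximal step. ∎

### Proof of Corollary 4

Rescale the coordinates, and $c_i,\eta_i$ with them, so that $W_{11}=W_{22}=1$ and $W_{12}=\sqrt\chi$. With $\lambda_i=4c_i\eta_i$,
$$Q_0=\rho^2B_{(\lambda_1,\lambda_2)}-(1-\rho^2)c_1v_1^2,\qquad Q_1=B_{(\lambda_1,\rho^2\lambda_2)}-(1-\rho^2)c_2v_2^2 .$$
Let $\rho_0$ be the claimed rate, so that $\chi=4\rho_0/(1+\rho_0)^2$. The form $B_\mu$ is positive definite exactly when $4\mu_1\mu_2>\chi(\mu_1+\mu_2)^2$, that is, when $\mu_1/\mu_2\in(\rho_0,1/\rho_0)$. Under $(\mathrm C_\rho)$, both $\lambda_1/\lambda_2$ and $\rho^{-2}\lambda_1/\lambda_2$ lie in this interval. This forces $\rho>\rho_0$.

Conversely, let $\rho>\rho_0$. Take $\lambda=(\rho,1)$ and $\eta_1=\eta_2=\eta$. Then $Q_1/\rho$ is $Q_0/\rho^2$ with the coordinates exchanged, and
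$$Q_0/\rho^2=\rho\xi_1^2+(1+\rho)\sqrt\chi\,\xi_1\xi_2+\xi_2^2-\frac{1-\rho^2}{4\rho\eta}\big((1-\eta)\xi_1+\sqrt\chi\,\xi_2\big)^2 .$$
At $\eta=(1-\rho)/(1+\rho)$, this equals $\big(1-\chi(1+\rho)^2/(4\rho)\big)\xi_2^2$, and the coefficient is positive. Increasing $\eta$ by a small $\varepsilon$ creates a positive $\xi_1^2$ coefficient of exact order $\varepsilon$ and a cross term $O(\varepsilon)$. The form is then positive definite. ∎

*Two nonsmooth terms.* If $L_1=L_2=\infty$, the class contains the instances with arbitrarily large finite $L_1,L_2$ and $f_i=\frac{m_i}2\|\cdot\|^2$ for $i>2$. On these, any schedule can be simulated by two sequential resolvent oracles. Since $\rho_0\to1$ as $L_1,L_2\to\infty$, no uniform linear rate is possible.

### Proof of Corollary 5

Put $\rho=e^{-\delta}$, $\gamma=e^{2\delta/s}$, $\mu=(1,\gamma,\dots,\gamma^{s-1})$ and $K=(L+m)/(L-m)$. On $b=0$, the form $B_\mu$ is positive definite. Completing squares and applying Cauchy–Schwarz gives
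$$\min_{b=1}B_\mu=\frac\ell4\Big[\frac{s^2K^2}{\sum_i\mu_i^{-1}}-\sum_i\mu_i\Big].$$
Also $(\sum_i\mu_i)(\sum_i\mu_i^{-1})=s^2\Phi_s^2$, where
$$\Phi_s=\frac{\sinh\delta}{s\sinh(\delta/s)}.$$

Suppose $(\mathrm C_\rho)$ holds. For the query $(i,k)$ sent at tick $j$, put $\nu_j=4c_i\eta_i\rho^{-2k}$. Up to a permutation of coordinates, $Q_t\preceq B_{(\nu_{t-s},\dots,\nu_{t-1})}$, so each of these forms is positive definite. The sequence $\gamma^{-j}\nu_j$ is $s$-periodic. Summing the forms over one period with weights $\gamma^{-t}$ therefore gives a positive multiple of $B_\mu$. Hence $\Phi_s<K$.

Conversely, take $\eta_i=\sigma$ and $\nu_j=\gamma^j$. Then $v_i=-b$. Up to scaling and permutation, every $Q_t$ equals $B_\mu-\frac\ell4(\gamma^s-1)b^2$. Since $\sum_i\mu_i+\gamma^s-1=\gamma\sum_i\mu_i$, condition $(\mathrm C_\rho)$ holds whenever $e^{\delta/s}\Phi_s<K$.

Both $\Phi_s$ and $e^{\delta/s}\Phi_s$ tend to $\sinh\delta/\delta$, which is strictly increasing in $\delta$. Theorem 2 gives the claim. ∎
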